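\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Zp}{\Z^\wedge_p}
\newcommand{\kos}{/\!\!/}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\thick}{\operatorname{thick}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Noetherian cohomology, fibrations and twisted coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Is finite generation of cohomology preserved by fibrations, and can it be read off from a single system of twisted coefficients? We answer both questions at a prime $p$. In a fibration with nilpotent monodromy, the base and the fibre have Noetherian mod $p$ cohomology exactly when the cohomology of the total space is Noetherian and that of the fibre is a finitely generated module over it. We also extend the finiteness theorem of Andersen, Castellana, Franjou, Jeanneret and Scherer to all fundamental groups, with residually nilpotent coefficients over complete Noetherian rings, and we prove its converse.
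\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Finite groups have Noetherian cohomology by the Evens--Venkov Theorem \cite{Ev61}, and Dwyer and Wilkerson proved the same for the mod $p$ cohomology of $p$-compact groups \cite{DW94}. Twisted coefficients were brought into the homotopical setting by Andersen, Castellana, Franjou, Jeanneret and Scherer. Their main theorem \cite[Theorem~3.6]{ACFJS} concerns a connected space $Y$ whose fundamental group is a finite $p$-group. It says that if $H^*(Y;\Zp)$ is Noetherian, then $H^*(Y;M)$ is a Noetherian module over it, for each $\Zp[\pi_1Y]$-module $M$ which is finitely generated over $\Zp$. Later finiteness theorems treat particular families, such as $p$-local compact groups \cite{BCHV19}, simple complexes of groups \cite{Be}, and, over any Noetherian ring, groups with a finite model for proper actions \cite{CG}.

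We strengthen the theorem of \cite{ACFJS} for general spaces. The main step is to admit coefficients of infinite rank, namely the cochains on the fibres of a fibration. A module over a group is \emph{nilpotent} if it has a finite filtration with trivial action on the quotients. We call a fibration $F\to E\to B$ \emph{nilpotent} if $B$ is connected, $F$ is not empty, and every $H^n(F;\F_p)$ is a nilpotent $\pi_1B$-module. The last condition is automatic when $\pi_1B$ is a finite $p$-group.

\par\medskip
\noindent{\bf Theorem~\ref{thm:fibration}.}
\emph{For a nilpotent fibration $F\to E\to B$ the following are equivalent.
\begin{enumerate}
\item The algebras $H^*(B;\F_p)$ and $H^*(F;\F_p)$ are Noetherian.
\item The algebra $H^*(E;\F_p)$ is Noetherian and $H^*(F;\F_p)$ is a finitely generated module over it.
\end{enumerate}}
\par\medskip

For coefficients of finite rank we enlarge the class of fundamental groups and of base rings, and we obtain a converse. A \emph{coefficient ring} is a commutative Noetherian ring $R$ together with an ideal $I$, containing $p$, for which $R$ is complete. Examples are $\Zp$ and all Noetherian rings in which $p$ is nilpotent, with $I=(p)$, and all complete Noetherian local rings of residue characteristic $p$. An $R[\pi_1Y]$-module $M$ is \emph{admissible} if it is finitely generated over $R$ and $M/IM$ is nilpotent. Again, nilpotence is automatic when $\pi_1Y$ is a finite $p$-group.

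\par\medskip
\noindent{\bf Theorem~\ref{thm:twisted}.}
\emph{For a connected space $Y$ the following are equivalent.
\begin{enumerate}
\item The algebra $H^*(Y;\Zp)$ is Noetherian.
\item The algebra $H^*(Y;\F_p)$ is Noetherian and $H^*(Y;\Zp)$ has bounded torsion.
\item For every coefficient ring $R$ and every admissible $R[\pi_1Y]$-module $M$, the $H^*(Y;R)$-module $H^*(Y;M)$ is Noetherian.
\item For some admissible $\Zp[\pi_1Y]$-module $M\neq0$, the $H^*(Y;\Zp)$-module $H^*(Y;M)$ is Noetherian.
\end{enumerate}
For rings $R$ in which $p$ is nilpotent, \textup{(3)} holds as soon as $H^*(Y;\F_p)$ is Noetherian.}
\par\medskip

The main theorem of \cite{ACFJS} is the implication $(1)\Rightarrow(3)$ for $R=\Zp$ and $\pi_1Y$ a finite $p$-group, and \cite[Theorem~2.4]{ACFJS} is the equivalence of (1) and (2) for finite $\pi_1Y$. Nilpotence cannot be omitted from either of our theorems, and both directions of Theorem~\ref{thm:fibration} fail over $\Zp$; see Examples~\ref{ex:nilpotence} and~\ref{ex:padic}.

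To our knowledge, both directions of Theorem~\ref{thm:fibration} were known only in special cases. The passage from (1) to (2) follows from the Serre spectral sequence when $H^*(F;\F_p)$ is finite, and from Evens' norm argument \cite{Ev61,Ev75} when $B$ classifies a finite group. Castellana, Crespo and Scherer proved an analogue for $H$-fibrations and finite generation over the Steenrod algebra \cite{CCS}. The passage from (2) to (1), for contractible $E$, is already the Dwyer--Wilkerson Theorem. We thus reprove that theorem, with no appeal to maximal tori or to a transfer. We also extend it to actions: if a $p$-compact group $X$ acts on a space $Z$, then $Z_{hX}$ has Noetherian mod $p$ cohomology if and only if $Z$ has. This and an application to group extensions are Theorems~\ref{thm:pcompact} and~\ref{thm:extension}.

\par\medskip
\noindent{\bf Conventions.} We write $k=\F_p$ and $H^*Y=H^*(Y;k)$, and $C^*Y$ is the $E_\infty$-algebra of $k$-valued cochains. Constructions on spaces and on cochains are understood in the homotopy invariant sense. ``Finite over'' means finitely generated as a module over. A \emph{sequence} $u=(u_1,\dots,u_r)$ is always a finite sequence of cohomology classes of positive even degree, and $k[u]$ is the polynomial algebra acting through these classes. A connected graded commutative algebra over $S=k$ or $\Zp$ is Noetherian if and only if it is finite over $S[u]$ for some sequence $u$. The Koszul objects $N\kos u$ are recalled in the appendix.

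%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The cohomology of the fibre as a module}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Before we can prove that a total space has Noetherian cohomology, we need a supply of classes on it. Over a general base there is no norm map, and we use Lannes' theory in its place.

A \emph{local system} $L$ on a connected space $Y$ is a functor from $Y$ to the derived $\infty$-category of $k$. Its limit is the $C^*Y$-module $C^*(Y;L)$, with cohomology $H^*(Y;L)$. We call $L$ \emph{small} if the total cohomology of its stalk is a finite nilpotent $\pi_1Y$-module. A small system is a finite iterated extension of shifts of the constant system $k$. Hence $C^*(Y;L)$ is a perfect $C^*Y$-module, and for any map $f\colon X\to Y$ we have
\begin{equation}\label{eq:basechange}
C^*(Y;L)\otimes_{C^*Y}C^*X\simeq C^*(X;f^*L).
\end{equation}
For a fibration $F\to E\to B$, let $\mathcal C$ be the local system of cochains on the fibres, so that $C^*(B;\mathcal C)\simeq C^*E$. If the fibration is nilpotent and $H^*F$ is of finite type, the truncations $\tau^{\leq n}\mathcal C$ are small. Moreover $C^*(B;\tau^{>n}\mathcal C)$ has no cohomology in degrees $\leq n$. Taking the colimit over $n$ in \eqref{eq:basechange} gives the Eilenberg--Moore equivalence \cite{Dw}
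\begin{equation}\label{eq:EM}
C^*E\otimes_{C^*B}k\simeq C^*F.
\end{equation}

A space is \emph{$p$-finite} if it has finitely many components, each with finitely many non-trivial homotopy groups, all finite $p$-groups. These spaces have cohomology of finite type, are closed under finite limits, and include the $K(\Z/p,n)$. Consequently the maps $Y\to Y_\alpha$ from a given space to $p$-finite spaces form a cofiltered system with $C^*Y\simeq\colim C^*Y_\alpha$; this is the pro-$p$ completion \cite{Mo}. In the same way a map $E\to B$ is approximated by maps $E_\alpha\to B_\alpha$ of $p$-finite spaces. If $Y$ or $B$ is connected, we take $Y_\alpha$ or $B_\alpha$ connected.

Let $V$ denote a finite elementary abelian $p$-group, $T_V$ Lannes' functor, $T_V^0$ its degree zero part, and $\mathcal K$ the category of unstable algebras. We use the following results.
\begin{enumerate}
\item[(T1)] If $X$ is $p$-finite, then $T_VH^*X\cong H^*\map(BV,X)$, and $[BV,X]\cong\Hom_{\mathcal K}(H^*X,H^*BV)$ \cite{La,Mo}.
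\item[(T2)] The functor $T_V$ is exact and preserves colimits. For an unstable algebra $K$, the algebra $T^0_VK$ consists of the continuous $k$-valued functions on the profinite set $\Hom_{\mathcal K}(K,H^*BV)$ \cite{La,Sch}.
\item[(T3)] If an unstable module $M$ has $T_V^0M=0$ for all $V$, then each element of even degree is killed by an iterate of the top Steenrod operation $P_0$ \cite{Sch}. In an unstable algebra, $P_0$ is the $p$-th power.
\item[(T4)] If $K$ is a connected Noetherian unstable algebra, then $T_VK\to T_0K=K$ is an isomorphism on the component of the trivial morphism $K\to H^*BV$ \cite{DW90}. (Rank one suffices, as $T_{V\oplus W}=T_VT_W$.)
\end{enumerate}

Our first lemma is a form of the $F$-isomorphism theorem of Henn, Lannes and Schwartz \cite{HLS}.

\begin{lemma}\label{lem:HLS}
Let $f\colon K\to K'$ be a morphism of unstable algebras and let $a\in K'$ have even degree. Suppose that $\varphi(a)=\psi(a)$ for all $V$ and all $\varphi,\psi\in\Hom_{\mathcal K}(K',H^*BV)$ with $\varphi f=\psi f$. Then $a^{p^j}\in f(K)$ for some $j$.
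\end{lemma}
\begin{proof}
Put $K_0=f(K)$, and let $K_1\subset K'$ be the unstable subalgebra on which all such pairs $\varphi,\psi$ agree. Fix $V$ and write $s(-)=\Hom_{\mathcal K}(-,H^*BV)$. By (T2), the inclusions $K_0\subset K_1\subset K'$ induce surjections $s(K')\to s(K_1)\to s(K_0)$. The second one is then injective, by the definition of $K_1$. So $T_V^0(K_1/K_0)=0$ for all $V$, and we apply (T3) to the class of $a$.
\end{proof}

The closest precedent for the next statement is in \cite[Section~4]{BCHV22}, where restriction to the fibre is shown to be an $F$-isomorphism for certain simple fibrations with $B\Z/p$-null base.

\begin{proposition}\label{prop:power}
Let $F\to E\to B$ be a nilpotent fibration, with $H^*B$ Noetherian and $H^*F$ of finite type. If $a\in H^*F$ has even degree and is fixed by $\pi_1B$, then some power $a^{p^j}$ is the restriction of a class in $H^*E$.
\end{proposition}
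\begin{proof}
Let $F_\alpha$ be the fibre of $E_\alpha\to B_\alpha$. By \eqref{eq:EM}, applied to all these fibrations and to the given one, $H^*F=\colim H^*F_\alpha$. Let $\Gamma_\alpha=[BV,\Omega B_\alpha]$ be the fundamental group of the component $\map(BV,B_\alpha)_0$ of the constant map. It is a finite $p$-group, so $\Gamma=\lim\Gamma_\alpha$ is a pro-$p$ group. Constant maps define a homomorphism $\pi_1B\to\Gamma$.

We claim that its image is dense. The group of continuous homomorphisms $\Gamma\to\Z/p$ is $\colim H^1\map(BV,B_\alpha)_0$. By (T1) and (T2), this is the degree one part of the trivial component of $T_VH^*B$. By (T4) it injects into $H^1B=\Hom(\pi_1B,\Z/p)$. The claim follows, because a proper closed subgroup of a pro-$p$ group is killed by a non-zero continuous homomorphism to $\Z/p$.

Now let $\varphi,\psi\colon H^*F\to H^*BV$ be morphisms in $\mathcal K$ which agree on $H^*E$. By (T1) they come from compatible families $\varphi_\alpha,\psi_\alpha\in[BV,F_\alpha]$ with the same images in $[BV,E_\alpha]$. The finite sets $\{g\in\Gamma_\alpha\mid g\varphi_\alpha=\psi_\alpha\}$ are therefore non-empty, and so is their inverse limit. Choose $(g_\alpha)\in\Gamma$ in this limit, and an index $\alpha$ such that $a$ comes from a class $a_\alpha\in H^*F_\alpha$. By density, $g_\alpha$ is the image of some $\gamma\in\pi_1B$, so it acts on $[BV,F_\alpha]$ through the monodromy of $\gamma$. Hence
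\[
\psi(a)=\psi_\alpha^*a_\alpha=\varphi_\alpha^*\gamma^*a_\alpha=\varphi(\gamma^*a)=\varphi(a),
\]
and Lemma~\ref{lem:HLS} applies.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $F\to E\to B$ be a nilpotent fibration with $H^*B$ and $H^*F$ Noetherian. Then $H^*F$ is finite over $k[u]$ for some sequence $u$ in $H^*E$.
\end{corollary}
\begin{proof}
An automorphism of the graded algebra $H^*F$ is determined by its effect in finitely many degrees, so $\pi_1B$ acts through a finite group $Q$. Each generator $a$ of positive even degree is a root of $\prod_{g\in Q}(t-ga)$. Hence $H^*F$ is finite over the algebra generated by a sequence of invariant classes. This remains true when the classes are replaced by powers, and suitable powers extend to $E$ by Proposition~\ref{prop:power}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The cochains as a ring spectrum}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
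The converse statements require classes on a space about whose cohomology nothing is known in advance. We obtain them from a nilpotence theorem valid for all connected spaces.

By a \emph{$C^*Y$-algebra} we mean an associative algebra in $C^*Y$-modules. It vanishes if and only if $1=0$ in its cohomology. Consider the following property of a connected space $Y$.
\begin{enumerate}
\item[(N)] If $T$ is a $C^*Y$-algebra with $T\otimes_{C^*Y}k=0$, then $T\kos x=0$ for some sequence $x$ in $H^*Y$.
\end{enumerate}
Testing a functor on algebras is a standard device in nilpotence theory; compare the nil-conservative functors of \cite[Section~4.4]{CSY}. Riedel \cite{Ri} studies the related problem of killing nilpotent classes in an arbitrary $E_\infty$-algebra over $k$ without killing the algebra. He shows that this is always possible for $p=2$, but not for odd $p$. Our argument is specific to cochains and works at all primes.

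\subsection{The case of Eilenberg--Mac Lane spaces}
For $n\geq2$, the computation of Eilenberg--Mac Lane and Cartan \cite{EM,Ca} shows that the chain algebra $C_*(K(\Z/p,n-1);k)$ is quasi-isomorphic, as an augmented differential graded algebra, to a tensor product of exterior and divided power algebras with zero differential. Splitting the divided power algebras, we write this product as $\bigotimes_{i\geq1}\Lambda_i$. Here $\Lambda_i$ is $k[e_i]/(e_i^2)$ if $|e_i|$ is odd and $k[e_i]/(e_i^p)$ if $|e_i|$ is even. The degrees $|e_i|$ are positive and tend to infinity.

\begin{lemma}\label{lem:EM}
The space $K(\Z/p,n)$ has property \textup{(N)} for every $n\geq1$.
\end{lemma}
\begin{proof}
Put $A=C^*K(\Z/p,n)$ and let $T$ be an $A$-algebra with $T\otimes_Ak=0$. If $n=1$, let $x$ be the Euler class of the circle bundle $B\Z\to B\Z/p$. Then $A\kos x\simeq C^*B\Z$ lies in the thick subcategory generated by $k$, as $B\Z$ is a finite complex. So $T\kos x=0$. From now on $n\geq2$.

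\smallskip
\emph{Step 1: a model.} Let $D_i$ be the coalgebra dual to $\Lambda_i$ and let $A_i$ be its cobar construction. As an associative algebra, $A$ is the derived endomorphism algebra of $k$ over the chains on the loop space. It is therefore modelled by $\bigotimes A_i$, and we represent $A$-modules by differential graded modules over this model. Put $D=\bigotimes D_i$. The tensor product of the acyclic cobar constructions $A_i\otimes D_i$ is a semifree resolution $Z=A\otimes D$ of $k$. For a module $N$ we get
\[
N\otimes_Ak\simeq\Bigl(N\otimes D,\ d_N+\sum_i\delta_i\Bigr).
\]
The operator $\delta_i$ involves only the factor $D_i$ and the action of $A_i$ on $N$, and it lowers the degree in $D_i$ by at least $|e_i|$. Let $Z_l=A\otimes D^{\leq l}$. This submodule is built from cells $\Sigma^{-j}A$ with $j\leq l$, and $Z/Z_l$ is concentrated in degrees $>l$.

\smallskip
\emph{Step 2: uniform vanishing.} Since $\colim T\otimes_AZ_l=0$, the unit of $T$ dies in $T\otimes_AZ_c$ for some $c$. So the map of left $T$-modules $T\to T\otimes_AZ_c$ is null.

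If a module $W$ is built from finitely many cells $\Sigma^{-j}A$ with $j\leq l+c$, then $[W,Z_{l+c}]\to[W,k]$ is bijective, because $Z/Z_{l+c}$ has no cohomology in degrees $\leq l+c$. Hence the product $Z_l\otimes_AZ_c\to k\otimes_Ak\to k$, formed with the $E_\infty$-structure of $A$, lifts to $Z_{l+c}$. By the same bijection, the lift restricts to the inclusion on $Z_l=Z_l\otimes_AZ_0$. It follows that $T\otimes_AZ_l\to T\otimes_AZ_{l+c}$ is a null map of $A$-modules for every $l$. We may tensor it with any Koszul object. Thus, for every $N=T\kos x$ and every $l$,
\begin{equation}\label{eq:uniform}
H^*(N\otimes D^{\leq l})\longrightarrow H^*(N\otimes D^{\leq l+c})\quad\text{is zero.}
\end{equation}

\smallskip
\emph{Step 3: reduction to finitely many factors.} Choose $m$ with $|e_i|>c$ for all $i>m$. Put $A'=A_1\otimes\dots\otimes A_m$ and $D'=D_1\otimes\dots\otimes D_m$. We claim that $N\otimes_{A'}k=0$ for every $N=T\kos x$.

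This object is the subcomplex $N\otimes D'$ of $N\otimes D$, with differential $d'=d_N+\delta_1+\dots+\delta_m$. The counits of the remaining $D_i$ give a retraction $\pi\colon N\otimes D\to N\otimes D'$ of graded vector spaces. It commutes with $d'$ and preserves the filtration by the degree in $D$. Let $z\in N\otimes D'$ be a cycle of filtration $\leq l$. By \eqref{eq:uniform} it is the boundary of some $v\in N\otimes D^{\leq l+c}$, whence
\[
z=d'\pi v+\sum_{i>m}\pi\delta_iv.
\]
The last sum has filtration $\leq l-1$ by the choice of $m$. So $z$ is homologous in $N\otimes D'$ to a cycle of lower filtration, and by induction it is a boundary. This proves the claim.

\smallskip
\emph{Step 4: choice of the sequence.} The algebra $H^*A_i=\Ext_{\Lambda_i}(k,k)$ is polynomial on one generator, possibly tensored with an exterior algebra on one generator. For $i\leq m$, choose a cocycle $x_i\in A_i$ of positive even degree such that $H^*A_i$ is finite over $k[x_i]$. Put $N=T\kos(x_1,\dots,x_m)$.

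Let $W_i$ be the cone of right multiplication by $x_i$ on $A_i$. The left $A'$-module $W=W_1\otimes\dots\otimes W_m$ has finite total cohomology. Since $A'$ is $k$ in degree $0$ and is otherwise concentrated in degrees $\geq2$, the module $W$ is a finite iterated extension of shifts of $k$. By Step 3, $N\otimes_{A'}W=0$. But $N\otimes_{A'}W$ is the iterated cone of the commuting endomorphisms $x_1,\dots,x_m$ of $N$, and each of them is nilpotent on $H^*N$ by Lemma~\ref{lem:koszul}(1). As in the proof of that lemma, such an iterated cone vanishes only if $N=0$.
\end{proof}

\subsection{The case of an arbitrary space}
We now climb a Postnikov tower. The difficulty is that only part of the cohomology of a fibre comes from the total space. The remaining part is handled by the action of the loop space of the base.

\begin{lemma}\label{lem:step}
Let $B$ be a connected $p$-finite space with property \textup{(N)}, and let $E$ be the fibre of a map $\kappa\colon B\to K(\Z/p,n+1)$, with $n\geq1$. Then $E$ has property \textup{(N)}.
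\end{lemma}
\begin{proof}
Let $\iota\colon F=K(\Z/p,n)\to E$ be the fibre of $E\to B$. Let $G$ be the identity component of $\Omega B$ and $\partial\colon G\to F$ the restriction of $\Omega\kappa$. Then $\partial$ is a loop map and $\iota\partial$ is null. Let $T$ be a $C^*E$-algebra with $T\kos y\neq0$ for every sequence $y$ in $H^*E$. We must show that $T\otimes_{C^*E}k\neq0$.

\smallskip
\emph{Step 1: restriction to the fibre.} Consider the $C^*F$-algebra $T_1=T\otimes_{C^*E}C^*F$. By \eqref{eq:EM}, $T_1\simeq T\otimes_{C^*B}k$. We claim that $T_1\kos\iota^*y\neq0$ for every sequence $y$ in $H^*E$.

The Koszul object $C^*E\kos y$ is self-dual up to a shift. So the algebra
\[
T'=T\otimes_{C^*E}\End_{C^*E}(C^*E\kos y)
\]
is, as a module, a shift of $T\kos(y,y)$. In particular $T'\kos x\neq0$ for every sequence $x$ in $H^*B$. Property (N) for $B$ gives $T'\otimes_{C^*B}k\neq0$. This module is a shift of $T_1\kos(\iota^*y,\iota^*y)$, and the claim follows.

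\smallskip
\emph{Step 2: classes that extend.} Let $P\subset H^*F$ be the space of primitive elements of even degree. If $w\in P$ and $\partial^*w=0$, then a power of $w$ lies in the image of $\iota^*$. Indeed, two maps $f,g\colon BV\to F$ which become homotopic in $E$ differ by a map factoring through $\Omega\kappa$. As $F$ is connected, we may translate in $\Omega B$ and write $g\simeq f+\partial h$ with $h\colon BV\to G$. Then $g^*w=f^*w+h^*\partial^*w=f^*w$, and we apply (T1) and Lemma~\ref{lem:HLS}.

\smallskip
\emph{Step 3: the difference map.} Regard $C^*G$ as a $C^*F$-algebra through $\partial$. Then $U=T_1\otimes_kC^*G$ is an algebra over $C^*F\otimes_kC^*F\simeq C^*(F\times F)$. Let $\mu\colon F\times F\to F$ be the difference map, so that $\mu^*a=a\otimes1-1\otimes a$ for $a\in P$. We claim that
\begin{equation}\label{eq:difference}
U\kos\mu^*a\neq0\quad\text{for every sequence $a=(a_1,\dots,a_s)$ in $H^*F$.}
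\end{equation}
The algebra $H^*F$ is generated by primitive elements, so every class of positive degree has a power in the ideal generated by $P$. By Lemma~\ref{lem:koszul}(2) we may assume that all $a_i$ lie in $P$.

The classes $b_i=\partial^*a_i$ are primitive in the connected Hopf algebra $H^*G$. Reorder them so that $b_1,\dots,b_r$ is a maximal subfamily for which the elements $b_i^{p^j}$, with $i\leq r$ and $j\geq0$, are linearly independent. For each $l>r$, maximality gives a non-trivial homogeneous linear relation. It involves at most one power of each $b_i$, and it must involve $b_l$. So there is an element
\[
w_l=a_l^{p^{j_l}}-\sum_{i\leq r}\lambda_{li}\,a_i^{p^{j_{li}}}\in P,\qquad\lambda_{li}\in k,
\]
with $\partial^*w_l=0$. By Step 2, a power of $w_l$ equals $\iota^*y_l$ for some $y_l\in H^*E$. By Step 1, the module $N=T_1\kos(\iota^*y_{r+1},\dots,\iota^*y_s)$ is not zero.

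The primitive elements of a polynomial Hopf algebra on primitive generators $t_1,\dots,t_r$ are spanned by the $t_i^{p^j}$. The morphism $t_i\mapsto b_i$ to $H^*G$ is thus injective on primitives. By \cite[Proposition~3.9 and Theorem~4.4]{MM} it is injective, and $H^*G$ is free over its image. Therefore
\[
H^*(N\otimes_kC^*G)=H^*N\otimes H^*G
\]
is a non-empty direct sum of shifts of $H^*N\otimes k[b_1,\dots,b_r]$. On this module the elements $\mu^*a_i$ with $i\leq r$ act as $a_i\otimes1-1\otimes b_i$. They form a regular sequence, with quotient $H^*N$. Hence
\[
N'=(N\otimes_kC^*G)\kos(\mu^*a_1,\dots,\mu^*a_r)\neq0.
\]
For $l>r$, the class $\mu^*w_l$ acts on $H^*N\otimes H^*G$ as $w_l\otimes1$, which is nilpotent. By Lemma~\ref{lem:koszul}(1), the classes $\mu^*w_l$ and $\mu^*a_1,\dots,\mu^*a_r$ all act nilpotently on $H^*N'$. By the formula for $w_l$, so does $\mu^*a_l$. The same lemma now gives $(N\otimes_kC^*G)\kos\mu^*a\neq0$. This module is a Koszul object on $U\kos\mu^*a$, so \eqref{eq:difference} holds.

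\smallskip
\emph{Step 4: conclusion.} View $U$ as a $C^*F$-algebra through $\mu$. By \eqref{eq:difference} and Lemma~\ref{lem:EM}, $U\otimes_{C^*F}k\neq0$. The fibre of $\mu$ is the diagonal $F\to F\times F$, so \eqref{eq:EM} gives
\[
U\otimes_{C^*F}k\simeq U\otimes_{C^*(F\times F)}C^*F\simeq T_1\otimes_{C^*F}C^*G\simeq T\otimes_{C^*E}C^*G.
\]
Since $\iota\partial$ is null, the last term is $(T\otimes_{C^*E}k)\otimes_kC^*G$. Hence $T\otimes_{C^*E}k\neq0$.
\end{proof}

\begin{theorem}\label{thm:nilpotence}
Every connected space $Y$ has property \textup{(N)}.
\end{theorem}
\begin{proof}
A connected $p$-finite space is obtained from a point by finitely many principal fibrations with fibres $K(\Z/p,n)$, $n\geq1$. It has property (N) by Lemma~\ref{lem:step}. In general, $T\otimes_{C^*Y}k$ is the filtered colimit of the algebras $T\otimes_{C^*Y_\alpha}k$. If it vanishes, then $1=0$ in one of them. So $T\kos x=0$ for a sequence $x$ coming from some $H^*Y_\alpha$.
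\end{proof}

\begin{corollary}\label{cor:thick}
Let $L\neq0$ be a small local system on a connected space $Y$. There is a sequence $x$ in $H^*Y$ such that $C^*Y\kos x$ lies in the thick subcategory of $C^*Y$-modules generated by $C^*(Y;L)$. The terms of $x$ may be replaced by arbitrary positive powers.
\end{corollary}
\begin{proof}
Put $A=C^*Y$ and $N=C^*(Y;L)$. Let $T$ be the finite localization of $A$ away from $N$ \cite[Section~3.3]{HPS}. It is an $A$-algebra, and a perfect module $W$ satisfies $T\otimes_AW=0$ if and only if $W\in\thick(N)$. From $T\otimes_AN=0$ we get $(T\otimes_Ak)\otimes_k(N\otimes_Ak)=0$. By \eqref{eq:basechange} the second factor is the stalk of $L$, so $T\otimes_Ak=0$. Theorem~\ref{thm:nilpotence} gives $x$ with $T\otimes_A(A\kos x)=0$. By Lemma~\ref{lem:koszul}(2), this vanishing persists for powers.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cohomology with trivial coefficients}
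%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Each of the preceding sections supplies one half of the theorem on fibrations. In both halves a Koszul object cuts the cochains on the fibres down to a small local system.

\begin{theorem}\label{thm:fibration}
For a nilpotent fibration $F\to E\to B$ the following are equivalent.
\begin{enumerate}
\item The algebras $H^*(B;\F_p)$ and $H^*(F;\F_p)$ are Noetherian.
\item The algebra $H^*(E;\F_p)$ is Noetherian and $H^*(F;\F_p)$ is a finitely generated module over it.
\end{enumerate}
\end{theorem}
\begin{proof}
The cochains on the fibres form a local system $\mathcal C$ of $C^*E$-modules. For a sequence $u$ in $H^*E$, the local system $L_u=\mathcal C\kos u$ has stalk $C^*F\kos u$, and $C^*(B;L_u)\simeq C^*E\kos u$. It is not zero, as the stalk has $H^0F$ for its cohomology in degree zero. The long exact sequences of the cones show that $\pi_1B$ acts nilpotently on each cohomology group of the stalk. By Lemma~\ref{lem:koszul}(3), $L_u$ is therefore small whenever $H^*F$ is finite over $k[u]$.

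Assume (1). Corollary~\ref{cor:finite} provides such a sequence $u$, and then $C^*E\kos u$ is a perfect $C^*B$-module. Choose a sequence $x$ such that $H^*B$ is finite over $k[x]$. Then $C^*B\kos x$ has finite total cohomology, and hence so has $C^*E\kos(u,x)$. By Lemma~\ref{lem:koszul}(3), $H^*E$ is finite over $k[u,x]$. This proves (2).

Assume (2), and choose $u$ such that $H^*E$ is finite over $k[u]$. Then $H^*F$ is finite over $k[u]$ too, so it is Noetherian and $L_u$ is small. Corollary~\ref{cor:thick} gives a sequence $x$ in $H^*B$ with $C^*B\kos x\in\thick(C^*E\kos u)$. Since $C^*E\kos u$ has finite total cohomology, so has $C^*B\kos x$. Thus $H^*B$ is finite over $k[x]$.
\end{proof}

The path fibration of $K(\Z/p,2)$ shows that in (2) it is not enough for $H^*E$ and $H^*F$ to be Noetherian. The next two examples mark the other limits of the theorem.

\begin{example}\label{ex:nilpotence}
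Let $p$ be odd, let $\Z/2$ act on $W=\bigvee_{n\geq2}S^n$ by a reflection of each sphere, and put $Y=W_{h\Z/2}$. Then $H^*Y=k$ and $H^*(Y;\Zp)=\Zp$. The double cover $W\to Y$ satisfies (1) but not (2). Likewise, if $M$ is $\Zp$ with the sign action, then $H^n(Y;M)\neq0$ for all $n\geq2$, so $H^*(Y;M)$ is not a Noetherian module. Nilpotence is thus needed here and in Theorem~\ref{thm:twisted}.
\end{example}

\begin{example}\label{ex:padic}
A Noetherian $\Zp$-algebra has bounded torsion. In the fibration $\mathbb{CP}^\infty\to S^3\langle3\rangle\to S^3$ we have $H^{2n+1}(S^3\langle3\rangle;\Zp)\cong\Zp/n$ for $n\geq1$. So $(1)\Rightarrow(2)$ fails over $\Zp$. Next, let $B$ be the mapping torus of multiplication by $q=1+p^2$ on $K(\Zp,2)$. The canonical section $S^1\to B$ has fibre $K(\Zp,1)$, with trivial monodromy mod $p$, while $H^{2n+1}(B;\Zp)\cong\Zp/(q^n-1)$. So $(2)\Rightarrow(1)$ fails over $\Zp$ as well.
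\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cohomology with twisted coefficients}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Throughout this section $Y$ is a connected space, with arbitrary fundamental group. We shall use the following observation twice. Let $S=k$ or $\Zp$, and let $N$ be a Noetherian graded $H^*(Y;S)$-module. Then $N$ is finite over $S[u]$ for some sequence $u$ in $H^*(Y;S)$. Indeed, the quotient of $H^*(Y;S)$ by the annihilator of $N$ embeds in a finite sum of shifts of $N$, so it is a Noetherian algebra.

\subsection{The case of complexes over $\F_p$}
Over the prime field, any one small local system decides whether the cohomology algebra is Noetherian.

\begin{theorem}\label{thm:criterion}
Let $L\neq0$ be a small local system on $Y$. The algebra $H^*(Y;\F_p)$ is Noetherian if and only if $H^*(Y;L)$ is a Noetherian module over it.
\end{theorem}
\begin{proof}
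The module $N=C^*(Y;L)$ is perfect, so $H^*N$ is Noetherian if $H^*Y$ is. Conversely, if $H^*N$ is Noetherian, it is finite over some $k[u]$, and $N\kos u$ has finite total cohomology. With $x$ as in Corollary~\ref{cor:thick}, the module $C^*Y\kos(x,u)$ lies in $\thick(N\kos u)$, so it has finite total cohomology too. By Lemma~\ref{lem:koszul}(3), $H^*Y$ is finite over $k[x,u]$.
\end{proof}

\subsection{The case of complete Noetherian rings}
Let $(R,I)$ be a coefficient ring; it is a $\Zp$-algebra. Let $J$ be the augmentation ideal of $R[\pi_1Y]$. A module $M$, finite over $R$, is admissible when $J^mM\subset IM$ for some $m$, and then $J^{mn}M\subset I^nM$ for all $n$. Quotients of admissible modules are admissible, and so are submodules, by the Artin--Rees Lemma.

The next proof follows the d\'evissage of \cite[Section~3]{ACFJS}. Derived completeness takes the place of the finite type argument for which a finite fundamental group was needed there.

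\begin{proposition}\label{prop:devissage}
Let $S=\Zp$, or $S=\Z/p^e$ with $p^eR=0$. Let $u$ be a sequence in $H^*(Y;S)$ such that $H^*Y$ is finite over $S[u]$. Then $H^*(Y;M)$ is finite over $R[u]$ for every admissible $R[\pi_1Y]$-module $M$.
\end{proposition}
\begin{proof}
Write $I=(f_1,\dots,f_s)$. We prove the statement for the modules killed by $f_1,\dots,f_i$, by descending induction on $i$. Note that $R[u]$ is Noetherian.

If $IM=0$, the finite filtration by the $J^nM$ reduces us to the case of a trivial action. As $M$ is a $k$-vector space and $H^*Y$ is of finite type, we then have $H^*(Y;M)\cong H^*Y\otimes_kM$. This is finite over $R[u]$.

Now let $M$ be killed by $f_1,\dots,f_{i-1}$, and put $f=f_i$. The kernel and cokernel of $f\colon M\to M$ are admissible and killed by $f_1,\dots,f_i$. By induction, the cohomology of $Y$ with coefficients in the cone of this map is finite over $R[u]$. So is its submodule $H^*(Y;M)/fH^*(Y;M)$. The cochain groups of $Y$ with coefficients in $M$ are products of copies of the $f$-adically complete module $M$. Each $H^n(Y;M)$ is therefore derived $f$-complete, and Lemma~\ref{lem:nakayama} finishes the induction.
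\end{proof}

To produce $u$ we use \cite[Lemma~2.2]{ACFJS} and its proof, which hold for any connected space. They show that, for $a\in H^*Y$, the power $a^{p^e}$ lifts to $H^*(Y;\Z/p^{e+1})$, and that it lifts to $H^*(Y;\Zp)$ if $p^e$ kills the torsion of $H^*(Y;\Zp)$.

\begin{theorem}\label{thm:twisted}
For a connected space $Y$ the following are equivalent.
\begin{enumerate}
\item The algebra $H^*(Y;\Zp)$ is Noetherian.
\item The algebra $H^*(Y;\F_p)$ is Noetherian and $H^*(Y;\Zp)$ has bounded torsion.
\item For every coefficient ring $R$ and every admissible $R[\pi_1Y]$-module $M$, the $H^*(Y;R)$-module $H^*(Y;M)$ is Noetherian.
\item For some admissible $\Zp[\pi_1Y]$-module $M\neq0$, the $H^*(Y;\Zp)$-module $H^*(Y;M)$ is Noetherian.
\end{enumerate}
For rings $R$ in which $p$ is nilpotent, \textup{(3)} holds as soon as $H^*(Y;\F_p)$ is Noetherian.
\end{theorem}
\begin{proof}
Assume (1). As in \cite{ACFJS}, the Bockstein sequence shows that $H^*Y$ is finite over $H^*(Y;\Zp)$, and the torsion is bounded because it forms a finitely generated ideal. This is (2).

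If $H^*Y$ is Noetherian, it is finite over some $k[u]$. After passing to powers, $u$ lifts to $\Z/p^e$ for any given $e$, and under (2) it lifts to $\Zp$. Proposition~\ref{prop:devissage} then gives the last assertion and the implication $(2)\Rightarrow(3)$. Clearly (3) implies (4).

Assume (4), and choose a sequence $u$ in $H^*(Y;\Zp)$ such that $H^*(Y;M)$ is finite over $\Zp[u]$. Choose $n$ such that $p^nM$ is torsion free. The cone of $p\colon M\to M$ is then quasi-isomorphic to the two-term complex
\[
M'=\bigl(M/p^nM\xrightarrow{\ p\ }M/p^{n+1}M\bigr),
\]
on which $\pi_1Y$ acts through a finite quotient $Q$. Let $f\colon Y\to BQ$ be the corresponding map. The derived tensor product $L=M'\otimes_{\Zp}k$ is a small local system on $BQ$. It is not zero, because its top cohomology is $M/pM$. The system $f^*L$ is obtained from $M$ by taking the cone of $p$ twice. So $H^*(Y;f^*L)$ is finite over $k[u]$, and $C^*(Y;f^*L)\kos u$ has finite total cohomology.

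Apply Corollary~\ref{cor:thick} to $BQ$ and $L$. As $H^*(BQ;\Zp)$ has bounded torsion, we may take the resulting sequence $x$ to consist of reductions of $p$-adic classes. By \eqref{eq:basechange},
\[
C^*Y\kos(f^*x,u)\in\thick\bigl(C^*(Y;f^*L)\kos u\bigr).
\]
Hence $H^*Y$ is finite over $k[f^*x,u]$, and all these classes come from $H^*(Y;\Zp)$. Proposition~\ref{prop:devissage}, for the trivial module $\Zp$, gives (1).
\end{proof}

Together with Theorem~\ref{thm:fibration}, this shows that the torsion seen in Example~\ref{ex:padic} is the only obstruction over the $p$-adic integers.

\begin{corollary}
Let $F\to E\to B$ be a nilpotent fibration with $E$ connected, and with $H^*(B;\F_p)$ and $H^*(F;\F_p)$ Noetherian. Let $R$ be a coefficient ring. If $p$ is nilpotent in $R$, or if $H^*(E;\Zp)$ has bounded torsion, then $H^*(E;M)$ is a Noetherian $H^*(E;R)$-module for every admissible $R[\pi_1E]$-module $M$. \qed
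\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The case of $p$-compact groups and group extensions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $X=\Omega BX$ be a $p$-compact group. Then $H^*X$ is finite and $\pi_1BX$ is a finite $p$-group \cite[Lemma~2.1]{DW94}. An action of $X$ on a non-empty space $Z$ is a fibration $Z\to Z_{hX}\to BX$, and every such fibration is nilpotent.

\begin{theorem}\label{thm:pcompact}
Let $X$ be a $p$-compact group.
\begin{enumerate}
\item If $X$ acts on $Z$, then $H^*(Z_{hX};\F_p)$ is Noetherian if and only if $H^*(Z;\F_p)$ is.
\item If $R$ is a coefficient ring and $M$ is an $R[\pi_1BX]$-module, finitely generated over $R$, then $H^*(BX;M)$ is a Noetherian $H^*(BX;R)$-module.
\end{enumerate}
\end{theorem}
\begin{proof}
The path fibration of $BX$ satisfies condition (2) of Theorem~\ref{thm:fibration}. So $H^*BX$ is Noetherian, which is the Dwyer--Wilkerson Theorem. If $H^*Z$ is Noetherian, the other direction of Theorem~\ref{thm:fibration} shows that $H^*Z_{hX}$ is too. Conversely, $Z\to Z_{hX}$ is pulled back from the path fibration, whose cochains form a small local system on $BX$. By \eqref{eq:basechange}, $C^*Z$ is a perfect $C^*Z_{hX}$-module. Hence $H^*Z$ is Noetherian if $H^*Z_{hX}$ is.

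The torsion in $H^*(BX;\Zp)$ is bounded by \cite[Lemma~4.1]{ACFJS}, so (2) follows from Theorem~\ref{thm:twisted}.
\end{proof}

\begin{remark}
The classifying space of a $p$-local finite group has Noetherian $p$-adic cohomology, and its fundamental group is a finite $p$-group; see \cite[Theorem~4.5]{ACFJS} and its proof. Part (2) and the ``if'' half of part (1) therefore hold for it as well.
\end{remark}

Finally, the hypothesis on the monodromy can be traded for one on the finite covers of the base.

\begin{theorem}\label{thm:extension}
Let $F\to E\to B$ be a fibration with $B$ connected. If $F$ and all connected finite covers of $B$ have Noetherian mod $p$ cohomology, then so has $E$. In particular, let $1\to N\to G\to Q\to1$ be an extension of discrete groups in which $Q$ has a finite model for proper actions. If $H^*(N;\F_p)$ is Noetherian, then so is $H^*(G;\F_p)$.
\end{theorem}
\begin{proof}
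The group $\pi_1B$ acts on $H^*F$ through a finite quotient. The preimage of a Sylow $p$-subgroup defines a cover $B'\to B$ of degree prime to $p$, over which the fibration becomes nilpotent. By Theorem~\ref{thm:fibration}, the induced cover $E'$ of $E$ has Noetherian cohomology. The transfer makes $H^*E$ a retract of $H^*E'$ as an $H^*E$-module. Every homogeneous ideal of $H^*E$ is thus the contraction of its extension to $H^*E'$, and $H^*E$ is Noetherian.

A subgroup of finite index in $Q$ again has a finite model for proper actions. Its cohomology is Noetherian by \cite{Qu}; see also \cite[Theorem~5.3]{CG}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We gather here the standard algebra used above. Let $A$ be an $E_\infty$-algebra over $k$ and $N$ an $A$-module. For a class $x\in H^*A$ of positive even degree, $N\kos x$ is the cone of $x\colon\Sigma^{-|x|}N\to N$. For a sequence $x=(x_1,\dots,x_r)$ we put
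\[
N\kos x=N\otimes_A(A\kos x_1)\otimes_A\dots\otimes_A(A\kos x_r).
\]
This construction is independent of the order and commutes with base change. A class \emph{acts nilpotently} on $H^*N$ if one of its powers annihilates $H^*N$.

\begin{lemma}\label{lem:koszul}
Let $x$ and $y$ be sequences in $H^*A$.
\begin{enumerate}
\item The $x_i$ act nilpotently on $H^*(N\kos x)$, and so does every class which acts nilpotently on $H^*N$. If $N\neq0$ and all $x_i$ act nilpotently on $H^*N$, then $N\kos x\neq0$.
\item If $N\kos x\neq0$ and each $y_j$ has a power in the ideal generated by $x$, then $N\kos y\neq0$.
\item If $H^*N$ is bounded below, then it is finite over $k[x]$ if and only if $N\kos x$ has finite total cohomology.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to a shift of the last term, there is an exact sequence of $H^*A$-modules
\[
0\to H^*N/x_1H^*N\to H^*(N\kos x_1)\to\{z\in H^*N\mid x_1z=0\}\to0.
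\]
It gives (1) by induction, since a nilpotent endomorphism of a non-zero module is not onto. In (2), the $y_j$ act nilpotently on $H^*(N\kos x)$. So $N\kos(x,y)\neq0$, and therefore $N\kos y\neq0$.

The exact sequence and the graded Nakayama Lemma show that $H^*N$ is finite over $k[x]$ if and only if $H^*(N\kos x_1)$ is. By induction, this holds if and only if $H^*(N\kos x)$ is finite over $k[x]$. The $x_i$ act nilpotently on this last module, which proves (3).
\end{proof}

Let $f$ be an element of a commutative ring $R$. An $R$-module $N$ is \emph{derived $f$-complete} if $\Ext_R^i(R[1/f],N)=0$ for $i=0,1$. Such modules are closed under products, kernels and cokernels, and include the $f$-adically complete ones \cite[Tag 091N]{St}. The following is a variant of \cite[Proposition~A.2]{ACFJS} with no separation hypothesis.

\begin{lemma}\label{lem:nakayama}
Let $R[u]$ be a polynomial ring on finitely many variables of positive degree, and let $N^*$ be a graded $R[u]$-module. Suppose that $R$ and all $N^n$ are derived $f$-complete. If $N^*/fN^*$ is finite over $R[u]$, then so is $N^*$.
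\end{lemma}
\begin{proof}
Lifting homogeneous generators gives a map from a finitely generated free $R[u]$-module to $N^*$ whose cokernel $C^*$ satisfies $C^*=fC^*$. Every element of $C^n$ is then the image of $1$ under a homomorphism $R[1/f]\to C^n$. Since $C^n$ is derived $f$-complete, it is zero.
\end{proof}

\end{document}
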